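\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\A{\EuScript{A}}
\def\B{\EuScript{B}}
\def\M{\mathcal M}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\Id{\mathrm{Id}}
\def\dist{\operatorname{dist}}
\def\Diff{\mathrm{Diff}}
\def\Homeo{\mathrm{Homeo}}
\def\e{\epsilon}
\def\la{\lambda}
\def\DD{\mathsf D}

\begin{document}

\title[Measurable conjugacy without bunching]
{Measurable conjugacy of diffeomorphism cocycles without bunching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a measurable conjugacy between two H\"older continuous cocycles of $C^q$ diffeomorphisms, $q>1$, one of which is precompact in $C^0$. We prove its continuity without assuming bunching or existence of holonomies. Over an Anosov diffeomorphism the result holds for every conjugacy by homeomorphisms. Over an accessible volume-preserving partially hyperbolic diffeomorphism with subexponential center it holds for every conjugacy by bi-H\"older homeomorphisms, and it gives a new result for matrix cocycles as well. We show that both cocycles must grow subexponentially, and hence have holonomies of every regularity below $q$.
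\end{abstract}

\maketitle

\section{Introduction and statement of the results}

A basic question about H\"older continuous cocycles is whether a measurable conjugacy between two of them has to be continuous. For real-valued cocycles the answer is positive, by the work of Liv\v{s}ic \cite{Liv} over hyperbolic systems and of Wilkinson \cite{W} over accessible partially hyperbolic ones. For non-commutative groups it is negative in general \cite{PW}, so one cocycle is usually required to be bounded in some sense. Most results also require bunching, that is, domination of the fiber dynamics by the base, which provides holonomies. Butler \cite{Bu} showed that bunching is superfluous for matrix cocycles over hyperbolic systems; see also \cite{D,KS26}. Over partially hyperbolic systems, the theorems for matrix cocycles known to us assume bunching or closeness to a constant cocycle \cite{KS16,KS23}.

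For cocycles of diffeomorphisms the question was treated by Sadovskaya \cite[Theorem 1.6]{S22}. She proved continuity of the conjugacy when one cocycle is precompact in $C^0$ and both have holonomies. The related problem of constructing a conjugacy from periodic data was solved for coboundaries in \cite{AKL} and is studied for pairs of cocycles in \cite{S26}.

In this paper we remove the assumption on holonomies when the base is Anosov or, more generally, has subexponential center. Over an arbitrary center bunched base we remove it for the precompact cocycle and weaken it for the other one.

\subsection{Basic definitions}
Throughout, $X$ and $\M$ are compact connected manifolds without boundary. We use the terminology of \cite{S22} for a partially hyperbolic diffeomorphism $f$ of $X$. Thus $TX=E^s\oplus E^c\oplus E^u$, the norms of $Df|_{E^s}$ and $Df^{-1}|_{E^u}$ are less than some $\la<1$, and the rates on $E^c$ are intermediate. The bundles $E^s$ and $E^u$ integrate to foliations $W^s$ and $W^u$, and $f$ is {\em accessible} if finitely many arcs in their leaves suffice to join any two points. A {\em volume} is a probability measure equivalent to the Riemannian one.

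\begin{definition}
We say that $f$ has {\em subexponential center} if for each $\e>0$ there is $C_\e$ such that $\|Df^n|_{E^c}\|\le C_\e e^{\e|n|}$ for all $n\in\Z$.
\end{definition}

Examples are Anosov diffeomorphisms, time-one maps of Anosov flows, and compact group extensions of these. Partially hyperbolic affine maps of compact homogeneous spaces are also examples, with $E^c$ given by the eigenvalues of modulus one.

For an Anosov diffeomorphism, a measure has {\em local product structure} if near each point it is equivalent to a product of measures on a local stable and a local unstable leaf. This holds for equilibrium states of H\"older potentials, in particular for an invariant volume of a $C^2$ diffeomorphism.

We embed $\M$ in a Euclidean space, compute $C^r$ norms of maps there, and write $|g|_{C^r}=\|g\|_{C^r}+\|g^{-1}\|_{C^r}$. The group $\Homeo(\M)$ carries the distance $d_{C^0}(g,h)=d_0(g,h)+d_0(g^{-1},h^{-1})$, where $d_0$ is the uniform distance. We denote by $L(g)\ge1$ the larger of the Lipschitz constants of $g$ and $g^{-1}$.

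A map $x\mapsto \A_x\in\Diff^q(\M)$ generates a {\em cocycle} $\A$ over $f$ by
$$
\A^0_x=\Id,\qquad \A^n_x=\A_{f^{n-1}x}\circ\dots\circ\A_x,\qquad \A^{-n}_x=(\A^n_{f^{-n}x})^{-1}.
$$
The cocycle is {\em $\beta$-H\"older} if $\A_x$ and $(\A_x)^{-1}$ are $\beta$-H\"older functions of $x$ in the $C^q$ norm; this agrees with the definition in \cite{S22}. It is {\em precompact} if $\{\A^n_x: x\in X,\ n\in\Z\}$ has compact closure in $\Homeo(\M)$. It has {\em subexponential growth} if $\frac1n\log\max_x L(\A^n_x)\to0$.

\begin{definition}
The cocycle $\A$ has {\em holonomies} in $\Diff^r(\M)$, or in $\Homeo(\M)$, if the limits
$$
H^{\A,s}_{x,y}=\lim_{n\to+\infty}(\A^n_y)^{-1}\circ\A^n_x,\qquad
H^{\A,u}_{x,y}=\lim_{n\to-\infty}(\A^n_y)^{-1}\circ\A^n_x
$$
exist in that group for $y\in W^s(x)$ and $y\in W^u(x)$ respectively, and are continuous in $(x,y)$ for points on a common local leaf. In the case of $\Homeo(\M)$, the maps for such pairs must also be uniformly H\"older.
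\end{definition}

A {\em conjugacy} between $\A$ and $\B$ is a map $\Phi:X\to\Homeo(\M)$ with $\A_x=\Phi_{fx}\circ\B_x\circ\Phi_x^{-1}$. For measurable $\Phi$ this is required almost everywhere. The conjugacy {\em intertwines the holonomies} if
\begin{equation}\label{inter}
\Phi_y=H^{\A,*}_{x,y}\circ\Phi_x\circ (H^{\B,*}_{x,y})^{-1}
\quad\text{for } y\in W^*(x),\ \ *=s,u.
\end{equation}

\subsection{Continuity of a measurable conjugacy without bunching}

\begin{theorem}\label{main}
Let $q>1$, and let $\A$ and $\B$ be H\"older $\Diff^q(\M)$-valued cocycles over $f$, with $\B$ precompact. Let $\Phi:X\to\Homeo(\M)$ be a $\mu$-measurable conjugacy between them. Suppose that one of the following holds.
\begin{itemize}
\item[{\bf (i)}] $f$ is a transitive Anosov diffeomorphism, and $\mu$ is an ergodic invariant measure with full support and local product structure.
\item[{\bf (ii)}] $f$ is an accessible $C^2$ partially hyperbolic diffeomorphism with subexponential center, $\mu$ is an invariant volume, and for almost every $x$ the homeomorphisms $\Phi_x$ and $\Phi_x^{-1}$ are H\"older.
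\item[{\bf (iii)}] $f$ is an accessible center bunched $C^2$ partially hyperbolic diffeomorphism, $\mu$ is an invariant volume, and $\A$ has holonomies in $\Homeo(\M)$.
\end{itemize}
Then the following statements hold.
\begin{itemize}
\item[{\bf (a)}] $\A$ and $\B$ have subexponential growth, and they have holonomies in $\Diff^r(\M)$ for every $1\le r<q$.
\item[{\bf (b)}] $\Phi$ agrees almost everywhere with a continuous conjugacy $\tilde\Phi$ that intertwines the holonomies.
\item[{\bf (c)}] If $1\le r<q$ and $\tilde\Phi_x\in\Diff^r(\M)$ for one point $x$, then $\tilde\Phi$ is a bounded map to $\Diff^r(\M)$. In the $C^p$ norm, for each $p<r$, it is continuous on $X$ and H\"older along $W^s$ and $W^u$. It is H\"older on $X$ if $f$ is Anosov.
\end{itemize}
\end{theorem}

Cases (i) and (ii) are the main new results, since they put no restriction on the size of $\A$. In (ii) no uniformity in $x$ is required of the H\"older exponents or constants, so every measurable $\Phi:X\to\Diff^1(\M)$ qualifies. Case (iii) is deduced from \cite[Theorem 1.6]{S22}. The gain there is that holonomies of $\B$, and smoothness of the holonomies of $\A$, become conclusions.

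\subsection{Coboundaries and linear cocycles}
For $\B\equiv\Id$ the conjugacy is automatically smooth along the fiber, up to one fixed homeomorphism.

\begin{corollary}\label{cobound}
If $\B\equiv\Id$ in Theorem \ref{main}, then $\Phi_x=\Psi_x\circ g$ almost everywhere, where $g\in\Homeo(\M)$, $\A_x=\Psi_{fx}\circ\Psi_x^{-1}$, and $\Psi:X\to\Diff^r(\M)$ is continuous for every $1\le r<q$.
\end{corollary}

The next corollary extends Butler's theorem on coboundaries \cite{Bu} to partially hyperbolic systems.

\begin{corollary}\label{linear}
Let $f$ and $\mu$ be as in {\em (ii)}. Let $\A$ and $\B$ be H\"older $GL(k,\R)$-valued cocycles over $f$ with $\sup_{x\in X,\,n\in\Z}\|\B^n_x\|<\infty$. Then every $\mu$-measurable conjugacy between $\A$ and $\B$ with values in $GL(k,\R)$ agrees almost everywhere with a continuous one.
\end{corollary}

The proof of case (ii) uses the following property of the base. Results of this type under other hypotheses can be found in \cite{CPZ,CYZ}.

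\begin{theorem}\label{LD}
Let $f$ and $\mu$ be as in {\em (ii)}. Then $\mu$ is the only invariant probability measure that satisfies Pesin's entropy formula. For every continuous $\psi$ and every $\alpha>\int\psi\,d\mu$ there are $C,c>0$ such that
$$
\mu\Big\{x:\ \sum_{k=0}^{n-1}\psi(f^kx)\ge\alpha n\Big\}\le Ce^{-cn}\quad\text{for all }n\in\N .
$$
\end{theorem}

\subsection{The role of the assumptions}
Precompactness of $\B$ cannot be weakened to polynomial growth. Let $\M=\R\cup\{\infty\}$, $g(t)=t+1$, and $\A=\B\equiv g$. Take a diffeomorphism $h\ne\Id$ supported in $(0,1)$ and a set $E\subset X$ with $0<\mu(E)<1$. On $[n,n+1]$ let $\Phi_x$ be $g^nhg^{-n}$ if $f^{-n}x\in E$, and the identity otherwise. Then $\Phi$ is a measurable conjugacy by bi-Lipschitz homeomorphisms. It has no continuous version, because $\Phi_x|_{[0,1]}$ takes exactly two values and $X$ is connected.

One would like to have Theorem \ref{main} for every accessible center bunched volume-preserving $f$, with no assumption on holonomies. We do not prove this. Our argument needs subexponential center to keep certain sets thick in the center direction. We also do not know whether the H\"older assumption on $\Phi_x$ in (ii) can be dropped, and we do not treat the endpoint $r=q$.

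\vskip.1cm
The overall strategy is Butler's: holonomies at typical points, in the spirit of \cite{V}, are used to exclude nonzero exponents for {\em all} invariant measures. Along the fiber we use a finite-time stable manifold argument, as in \cite{AKL}. Case (ii) needs a different mechanism, since periodic orbits and product structure are not available. We show that the set where $\Phi$ is large has small density in {\em every} small ball. The tubes used for this are a simplified version of the juliennes of Burns and Wilkinson \cite{BW}.

Section \ref{s2} contains estimates for compositions and the construction of holonomies at individual points. Section \ref{s3} deals with exponents along the fiber. Subexponential growth of $\A$ is proved in Section \ref{s4} for case (i) and in Section \ref{s6} for case (ii), after the proof of Theorem \ref{LD} in Section \ref{s5}. Section \ref{s7} completes the proofs of Theorem \ref{main} and its corollaries.

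\section{Estimates and pointwise holonomies}\label{s2}

We assume that the cocycles are $\beta$-H\"older and set $\gamma=\min\{q-1,1\}$. For $\gamma=1$, the class $C^{1+\gamma}$ means Lipschitz derivative. The letters $C$ and $c$ denote positive constants that may change from line to line. The local leaf $W^*_{loc}(x)$ is the leafwise ball $W^*_{\delta_0}(x)$ of a small fixed radius $\delta_0<1$. All hypotheses are preserved by {\em time reversal}, which replaces $f$ by $f^{-1}$ and $\A^n_x,\B^n_x$ by $\A^{-n}_x,\B^{-n}_x$.

\subsection{Norms of compositions}
Let $\Pi_t$ be the orthogonal projection of the ambient space onto $T_t\M$, and let $\DD g(t)=D_tg\circ\Pi_t$. These matrices satisfy the chain rule and can be subtracted at different points.

\begin{lemma}\label{comp}
Let $g_0,\dots,g_{n-1}$ lie in a fixed bounded subset of $\Diff^q(\M)$. Set $G_{i,j}=g_{j-1}\circ\dots\circ g_i$ and $L=\max_{i<j}L(G_{i,j})$. Then
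$$
|G_{0,n}|_{C^{1+\gamma}}\le CnL^3\quad\text{and}\quad |G_{0,n}|_{C^q}\le C(nL)^C .
$$
\end{lemma}

\begin{proof}
Let $t_k=G_{0,k}(t)$ and $t'_k=G_{0,k}(t')$. The difference $\DD G_{0,n}(t)-\DD G_{0,n}(t')$ is the sum over $k<n$ of
$$
\DD G_{k+1,n}(t_{k+1})\,\big(\DD g_k(t_k)-\DD g_k(t_k')\big)\,\DD G_{0,k}(t'),
$$
where empty products are omitted. Each term has norm at most $CL^{2+\gamma}\dist(t,t')^\gamma$. The inverse is treated in the same way, which gives the first estimate.

For the second, read the maps in charts of a finite atlas along the orbit of $t$. The same charts serve for all points within $c/L$ of $t$. A derivative of $G_{0,n}$ of order $m\le q$ is a sum of at most $Cn^{m-1}$ terms. Each term is a product of boundedly many factors $DG_{i,j}$ and $D^lg_i$, $l\le m$, evaluated along the orbit. As a function of $t$, each factor is bounded by $C(nL)^C$. By the first estimate, so is its H\"older constant with exponent $q-\lfloor q\rfloor$. The estimate follows.
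\end{proof}

\subsection{Holonomies at points of slow growth}
Define $\e_0>0$ by $e^{14\e_0}\la^{\beta\gamma}=1$, and let
$$
\ell(x)=\sup_{n\in\Z}\,\big(\log L(\A^n_x)-\e_0|n|\big)\in[0,\infty].
$$

\begin{lemma}\label{hol}
If $\ell(x)<\infty$ and $y\in W^*_{loc}(x)$, $*=s,u$, then the limit $H^{\A,*}_{x,y}$ exists in $\Homeo(\M)$ and $\log L(H^{\A,*}_{x,y})\le C(1+\ell(x))$.
\end{lemma}

\begin{proof}
We consider $*=s$. Let $H_n=(\A^n_y)^{-1}\circ\A^n_x$. Then $H_{n+1}=H_n\circ G_n$, where
$$
G_n=(\A^n_x)^{-1}\circ E_n\circ\A^n_x,\qquad E_n=(\A_{f^ny})^{-1}\circ\A_{f^nx}.
$$
H\"older continuity gives $\|E_n^{\pm1}-\Id\|_{C^1}\le C\la^{\beta n}$. The partial compositions of $\A^n_x$ are $\A^j_x\circ(\A^i_x)^{-1}$, so Lemma \ref{comp} applies with $L\le e^{2\ell(x)+2\e_0n}$. By the chain rule, for $n\ge1$,
$$
\|G_n^{\pm1}-\Id\|_{C^1}\le C\,|\A^n_x|^2_{C^{1+\gamma}}\,\la^{\beta\gamma n}\le Ce^{12\ell(x)}e^{-\e_0n}.
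$$
Choose $n_0\le C(1+\ell(x))$ so that the sum of these bounds over $n\ge n_0$ is at most~$1$. Since $L(H_n)\le e^{Cn}$ for every $n$, we get $L(H_n)\le e^{Cn_0+1}$ for all $n$. The displayed estimate now shows that $(H_n)$ and $(H_n^{-1})$ converge uniformly.
\end{proof}

\section{Lyapunov exponents along the fiber}\label{s3}

Let $F(x,t)=(fx,\A_x(t))$. The {\em fiber exponents} of an ergodic $F$-invariant measure are the Lyapunov exponents of the linear cocycle $D_t\A_x$ over $F$.

\begin{lemma}\label{meas}
If $\A$ does not have subexponential growth then, possibly after time reversal, $F$ has an ergodic measure with a negative fiber exponent. If $\mu$ is ergodic and $\lim\frac1n\int\log L(\A^n_x)\,d\mu>0$, this measure can be chosen to project to $\mu$.
\end{lemma}

\begin{proof}
We prove the second statement. For the first, replace $\mu$ by point masses at points of maximal growth.

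The norms $\|D\A^n_x\|$ and $\|D\A^{-n}_x\|$ are at least $1$. So, by symmetry, we may assume that $\lim\frac1n\int\log\|D\A^n_x\|\,d\mu>0$. Choose measurably unit vectors $v_n(x)$ with $\|D\A^n_xv_n(x)\|\ge\frac12\|D\A^n_x\|$. Lift $\mu$ to the graph of $v_n$, and average the lift over the first $n$ iterates of the induced map on the product of $X$ and the unit tangent bundle of $\M$. A limit of these averages is invariant, projects to $\mu$, and gives a positive integral to $\log\|D\A_xv\|$. Some ergodic component has the same properties. Its projection to $X\times\M$ has a positive fiber exponent, which becomes negative under time reversal.
\end{proof}

The next lemma shows that contraction in the fiber survives perturbations of the base orbit that decay at an arbitrarily slow exponential rate. It is essential that $b$ does not depend on $a$.

\begin{lemma}\label{pairs}
Let $\hat\nu$ be an ergodic $F$-invariant measure with a negative fiber exponent. There is $b>0$ such that for $\hat\nu$-almost every $(z,s)$ and every $a>0$ there are $\delta,\sigma>0$ with the following property. If $n\in\N$ and
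$$
\dist(f^kx,f^kz)\le\delta e^{-ak}\quad\text{for }0\le k<n,
$$
then some $t,t'\in\M$ satisfy $\dist(t,t')\ge\sigma$ and $\dist(\A^n_x(t),\A^n_x(t'))\le e^{-bn}$.
\end{lemma}

\begin{proof}
Let $-2b$ be the negative exponent closest to zero. Set $a_1=\min\{\beta a/2,b\}$ and $\e=\gamma a_1/3$. Let $s_k=\A^k_z(s)$, let $D_{j,k}:T_{s_j}\M\to T_{s_k}\M$ be the derivative of $\A^{k-j}_{f^jz}$, and let $D_k=D_{k,k+1}$. Denote by $P_k$ and $Q_k$ the Oseledets projections at $F^k(z,s)$ onto the sums of the spaces with negative and with nonnegative exponents. For typical $(z,s)$,
\begin{align*}
\|D_{j,k}P_j\|&\le Ce^{\e j}e^{-(2b-\e)(k-j)} &&\text{for }0\le j\le k,\\
\|D_{j,k}Q_j\|&\le Ce^{\e j}e^{\e(j-k)} &&\text{for }0\le k\le j.
\end{align*}
Given $v=P_0v$ and vectors $g_j\in T_{s_{j+1}}\M$, $0\le j<n$, the sequence
\begin{equation}\label{LP}
u_k=D_{0,k}v+\sum_{j<k}D_{j+1,k}P_{j+1}g_j-\sum_{k\le j<n}D_{j+1,k}Q_{j+1}g_j
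\end{equation}
satisfies $u_{k+1}=D_ku_k+g_k$ and $P_0u_0=v$. Summing geometric series, we find $C_*$ independent of $n$ such that for $p=a_1$ and for $p=b$,
\begin{equation}\label{green}
|g_j|\le\eta\, e^{-(p+\gamma a_1)j}\ \text{ for all }j\quad\Longrightarrow\quad |u_k|\le C_*(|v|+\eta)e^{-pk}.
\end{equation}

Take a small $\sigma_1>0$ and define $\delta$ by $\delta^\beta=\sigma_1^2$. For $x$ as in the statement let $\phi_k=\exp_{s_{k+1}}^{-1}\circ\A_{f^kx}\circ\exp_{s_k}$. For $|u|\le2\sigma_1e^{-a_1k}$ we have
$$
|\phi_k(0)|\le C\sigma_1^2e^{-2a_1k},\qquad \|D_u\phi_k-D_k\|\le C\sigma_1^\gamma e^{-\gamma a_1k},
$$
with $C$ independent of $\sigma_1$. We fix $\sigma_1$ so that $4CC_*\sigma_1^\gamma\le1$.

Consider the compact convex set of sequences $(u_k)_{k\le n}$ with $|u_k|\le\sigma_1e^{-a_1k}$. Send such a sequence to the one given by \eqref{LP} with $v=0$ and $g_j=\phi_j(u_j)-D_ju_j$. By \eqref{green} this continuous map preserves the set. Brouwer's theorem gives a fixed point, which is an orbit $u_{k+1}=\phi_k(u_k)$.

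Now apply the same argument to sequences with $|w_k|\le\sigma_1e^{-bk}$, taking $|v|=\sigma_1/(2C_*)$ and $g_j=\phi_j(u_j+w_j)-\phi_j(u_j)-D_jw_j$. We obtain a second orbit $u_k+w_k$, with $|w_0|\ge|v|/\|P_0\|$. The points $t=\exp_s(u_0)$ and $t'=\exp_s(u_0+w_0)$ are as required.
\end{proof}

\begin{proposition}\label{zero}
\ \begin{itemize}
\item[{\bf (a)}] A precompact H\"older $\Diff^q(\M)$-valued cocycle has subexponential growth.
\item[{\bf (b)}] If $\mu$ is ergodic and $\A$ is $\mu$-measurably conjugate to a precompact cocycle, then $\lim\frac1n\int\log L(\A^n_x)\,d\mu=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that one of the statements fails. Apply Lemma \ref{meas}, and then Lemma \ref{pairs} with $x=z$. For every $n$, the map $\A^n_z$ brings two points at distance at least $\sigma$ to within $e^{-bn}$. Hence no subsequence of $(\A^n_z)$ is precompact in $\Homeo(\M)$. This is a contradiction in (a). In (b) we can take $z$ typical for $\mu$. Then $f^nz$ visits infinitely often a compact set on which $\Phi$ is continuous, and along these times $\A^n_z=\Phi_{f^nz}\circ\B^n_z\circ\Phi_z^{-1}$ is precompact.
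\end{proof}

We now return to $\A$, $\B$, and $\Phi$ as in Theorem \ref{main}, with $\mu$ ergodic. By Proposition \ref{zero}(a) and Lemma \ref{hol} applied to $\B$, the maps $H^{\B,*}_{x,y}$, $y\in W^*_{loc}(x)$, exist and are uniformly bi-Lipschitz. The next proof is that of \cite[Proposition 5.1]{S22}, used at the points where the limits exist.

\begin{proposition}\label{Y}
There is an invariant Borel set $Y$ of full measure on which $\ell<\infty$, the conjugacy equation holds, and \eqref{inter} holds for all $x,y\in Y$ with $y\in W^*_{loc}(x)$.
\end{proposition}

\begin{proof}
By Proposition \ref{zero}(b) and the subadditive ergodic theorem, $\ell<\infty$ almost everywhere. Let $S$ be a compact set with $\mu(S)>1/2$ on which $\Phi$ is continuous. We include in the definition of $Y$ that the forward and backward orbits visit $S$ with frequency $\mu(S)$. For $x,y\in Y$ with $y\in W^s_{loc}(x)$,
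$$
\Phi_y^{-1}\circ(\A^n_y)^{-1}\circ\A^n_x\circ\Phi_x=(\B^n_y)^{-1}\circ\big(\Phi_{f^ny}^{-1}\circ\Phi_{f^nx}\big)\circ\B^n_x .
$$
There are infinitely many $n$ with $f^nx,f^ny\in S$, and along them the middle factor on the right tends to $\Id$. Since the maps $(\B^n_y)^{-1}$ are equicontinuous, the right side tends to $H^{\B,s}_{x,y}$. The left side tends to $\Phi_y^{-1}\circ H^{\A,s}_{x,y}\circ\Phi_x$ by Lemma \ref{hol}. The unstable case is symmetric.
\end{proof}

\section{Subexponential growth over Anosov diffeomorphisms}\label{s4}

For nearby $x$ and $y$ let $[x,y]=W^s_{loc}(x)\cap W^u_{loc}(y)$. By the local product structure of $\mu$, a set of full measure contains $[x,y]$ for $\mu\times\mu$-almost every pair of nearby points.

\begin{proposition}\label{anosov}
In case {\em (i)} of Theorem \ref{main}, $\A$ has subexponential growth.
\end{proposition}

\begin{proof}
Suppose not, and take $z$ and $b$ from Lemmas \ref{meas} and \ref{pairs}. Let $L_0=\max_xL(\A_x)$, and choose $\eta\in(0,1)$ with $\eta\log L_0<b/2$. Take $\delta$ and $\sigma$ from Lemma \ref{pairs} for $a=\eta\log(1/\la)$, and fix $\delta'$ much smaller than $\delta$ and $\delta_0$.

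Since $\mu$ has full support, there is a compact set $\Lambda\subset Y$ that meets every ball of radius $\delta'$ in a set of positive measure, and on which $\Phi$ is continuous and $\ell$ is bounded. By Lemma \ref{hol} and Proposition \ref{Y}, there is a compact set $\mathcal K\subset\Homeo(\M)$ such that
\begin{equation}\label{K}
\Phi_x\in\mathcal K\quad\text{if }x\in Y\cap W^*_{loc}(p)\text{ for some }p\in\Lambda\text{ and }*\in\{s,u\}.
\end{equation}

Given $n$, let $N=n+\lceil\eta n\rceil$. Choose $p\in\Lambda\cap B(z,\delta')$, $p'\in\Lambda\cap B(f^Nz,\delta')$, and $\tilde z$ with $\dist(f^k\tilde z,f^kz)<\delta'\la^N$ for $0\le k\le N$. Set
$$
y=f^{-N}[p',f^N\tilde z],\qquad x=[y,p].
$$
Each of $p,p',\tilde z$ ranges over a set of positive measure. Applying the product structure twice, with Fubini's theorem, we see that $x\in Y$ for almost every choice. We fix such a choice.

We have $x\in W^u_{loc}(p)$ and $f^Nx\in W^s_{loc}(p')$. By \eqref{K}, the map $\A^N_x=\Phi_{f^Nx}\circ\B^N_x\circ\Phi_x^{-1}$ lies in a compact set independent of $n$. On the other hand, for $k<n$,
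$$
\dist(f^kx,f^kz)\le C\delta'(\la^k+\la^{N-k})\le\delta e^{-ak}.
$$
By Lemma \ref{pairs}, $\A^N_x$ brings two points at distance at least $\sigma$ to within $L_0^{\lceil\eta n\rceil}e^{-bn}$. This tends to $0$, a contradiction.
\end{proof}

\section{Comparison of densities and proof of Theorem \ref{LD}}\label{s5}

In this section and the next, $f$ and $\mu$ are as in (ii). We write $d=\dim X$ and $d_*=\dim E^*$, and denote by $J^*_n(x)$ the Jacobian of $Df^n$ on $E^*_x$. We use the following known facts.

For a suitable metric on $E^c$ the map $f$ is center bunched, so $\mu$ is ergodic \cite{BW}. The logarithm of its density is a measurable solution of a real-valued cohomological equation with $C^1$ data, so it is continuous \cite[Theorem A]{W}. Hence $\mu$ is comparable to the Riemannian volume, and
\begin{equation}\label{jac}
C^{-1}\le J^s_n(x)J^c_n(x)J^u_n(x)\le C\quad\text{for all }x\text{ and }n.
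\end{equation}
The three bundles and the holonomy maps of $W^s$ and $W^u$ are $\theta$-H\"older for some $0<\theta\le1$ \cite{PSW}. Any two points are joined by a path with a bounded number of legs, each of length at most $\delta_0/2$ and contained in a stable or unstable leaf \cite[Lemma 4.5]{W}.

\subsection{Regular measures}
Let $m^*$ be the volume along the leaves of $W^*$. Fix finite covers of $X$ by foliation boxes for $W^s$ and for $W^u$, and take $\delta_0$ so small that each local leaf lies in a box. We call a probability measure $\nu$ {\em regular} if, in all these boxes, its conditional measures on plaques have densities with respect to $m^*$ that are bounded away from $0$ and $\infty$. By absolute continuity of the foliations, $\mu$ is regular.

For a regular $\nu$, Fubini's theorem on plaques gives, for $*=s,u$ and every Borel function $\phi\ge0$,
\begin{equation}\label{mt}
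\int\!\!\int_{W^*_{loc}(p)}\phi(p,p')\,dm^*(p')\,d\nu(p)\le C\int\!\!\int_{W^*_{loc}(p')}\phi(p,p')\,dm^*(p)\,d\nu(p').
\end{equation}
We say that $Z'$ {\em covers} $Z$ if for $\nu$-almost every $p\in Z$ and for $*=s,u$, the set $Z'$ contains $m^*$-almost every point of $W^*_{loc}(p)$.

\begin{lemma}\label{move}
Let $\nu$ be regular, and let $S,S',Z,Z'$ be Borel sets such that $Z'$ covers $Z$. Suppose that
$$
m^*(W^*_{loc}(p)\cap S')\ge\alpha\ \text{ for }p\in S,\qquad m^*(W^*_{loc}(p')\cap S)\le\alpha'\ \text{ for }p'\in S'.
$$
Then $\alpha\,\nu(S\cap Z)\le C\alpha'\,\nu(S'\cap Z')$.
\end{lemma}

\begin{proof}
Apply \eqref{mt} to the indicator of $(S\cap Z)\times(S'\cap Z')$.
\end{proof}

\subsection{Tubes}
Let $a_0=\frac\theta2\log(1/\la)$ and fix $a\in(0,a_0]$. For small $\rho>0$ set
$$
n=\lceil a^{-1}\log(1/\rho)\rceil,\qquad \hat\rho=\rho^{3/4},\qquad \kappa=n\Big(1+\max_{|k|\le n}\|Df^k|_{E^c}\|\Big).
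$$
Then $\la^n\le\la^{\theta n}\le\rho^2$. Since the center is subexponential, $\kappa$ grows more slowly than any power of $1/\rho$. For $K\ge1$ we define
$$
T_K(x)=\{x'\in B(x,K\rho):\ \dist(f^kx',f^kx)\le K\hat\rho\ \text{ for }0\le k\le n\},
$$
and we let $\omega(x)=\hat\rho^{\,d_u}/J^u_n(x)$. Since $n\hat\rho^{\,\theta}\to0$, the Jacobians $J^s_n$ and $J^u_n$ vary on $T_K(x)$ by a bounded factor.

Suppose that the vectors $v_k=\exp^{-1}_{f^kx}(f^kx')$, $0\le k\le n$, have length at most a small number $W$. Then $v_{k+1}=Df\,v_k+O(W^2)$. So their components in the splitting at $f^kx$ satisfy, for $0\le j,k\le n$,
\begin{equation}\label{lin}
\begin{gathered}
|v^s_k|\le\la^k|v^s_0|+CW^2,\qquad |v^u_k|\le\la^{n-k}|v^u_n|+CW^2,\\
|v^c_k-Df^{k-j}v^c_j|\le C\kappa W^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{tubes}
There are $K_1,K_2$ such that the following holds for all $x$ and all sufficiently small $\rho$.
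\begin{itemize}
\item[{\bf (a)}] If $x'\in B(x,\rho)$, then $m^u(W^u_{loc}(x')\cap T_{K_1}(x))\ge c\,\omega(x)$.
\item[{\bf (b)}] For $K=K_1,K_2$ and every $x'$, we have $m^u(W^u_{loc}(x')\cap T_K(x))\le C\omega(x)$.
\item[{\bf (c)}] If $y\in W^s_{\delta_0/2}(x)$ and $x'\in T_{K_1}(x)$, then $m^s(W^s_{loc}(x')\cap T_{K_2}(y))\ge c\rho^{d_s}$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf (a)} Let $\Sigma_k$ be the image under $\exp_{f^kx}$ of a small ball in $E^s\oplus E^c$. Define
$$
p_0=W^u_{loc}(x')\cap\Sigma_0,\qquad p_{k+1}=W^u_{loc}(fp_k)\cap\Sigma_{k+1},\qquad \xi_k=\exp^{-1}_{f^kx}(p_k).
$$
By transversality, $p_0$ is within $C\rho$ of $x'$ along the leaf. The unstable coordinate of $fp_k$ is $O(|\xi_k|^2)$, so the leafwise distance from $fp_k$ to $p_{k+1}$ is $O(|\xi_k|^2)$. Thus $\xi_{k+1}=Df\,\xi_k+O(|\xi_k|^2)$ with $\xi_k\in E^s\oplus E^c$. By induction, $|\xi_k|\le C\kappa\rho$ for $k\le n$.

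Since $f^{-1}$ contracts unstable leaves, $f^{k-n}p_n$ is within $C\kappa^2\rho^2$ of $p_k$ along the leaf. It follows that the disc $f^{-n}(W^u_{\hat\rho}(p_n))$ lies in $W^u_{loc}(x')\cap T_{K_1}(x)$ for a suitable $K_1$. Its volume is comparable to $\omega(x)$.

\vskip.1cm
{\bf (b)} The leafwise and ambient distances are comparable on local leaves. By induction, the first $n$ iterates of the intersection have leafwise diameter at most $C\hat\rho$. The estimate follows by a change of variables under $f^n$.

\vskip.1cm
{\bf (c)} Let $y'$ be the point of $W^s_{loc}(x')$ near $y$ for which $\exp_y^{-1}(y')\in E^c\oplus E^u$. By H\"older continuity of $W^s$, $\dist(y,y')\le C\rho^\theta$. Let
$$
v_k=\exp^{-1}_{f^kx}(f^kx'),\qquad w_k=\exp^{-1}_{f^ky}(f^ky'),\qquad W=\max_{k\le n}|w_k|.
$$
We have two bounds,
$$
\dist(f^ky,f^ky')\le C\|Df\|^k\rho^\theta\quad\text{and}\quad \dist(f^ky,f^ky')\le2\la^k+K_1\hat\rho .
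$$
Use the first while $\|Df\|^k\le\rho^{-\theta/2}$ and the second afterwards. This shows that $W$ is at most a positive power of $\rho$, so $\kappa W\to0$. The second bound also gives $|w_n|\le C\hat\rho$. As $w^s_0=0$, \eqref{lin} with $j=n$ yields $W\le C\kappa(\hat\rho+W^2)$. Therefore $W\le C\kappa\hat\rho$, and all error terms in \eqref{lin} are $o(\rho)$, even after multiplication by $\kappa$.

Let $I_k:E^c_{f^kx}\to E^c_{f^ky}$ be parallel transport followed by projection to $E^c$. The pairs $f^nx,f^ny$ and $f^nx',f^ny'$ are $\la^n$-close, so
$$
w^c_n=I_nv^c_n+O(\la^{\theta n})=I_nv^c_n+O(\rho^2).
$$
Using \eqref{lin} for both orbits, we obtain
$$
w^c_0=(Df^{-n}\circ I_n\circ Df^n)\,v^c_0+o(\rho).
$$
The operators $Df^{-k}\circ I_k\circ Df^k$ are bounded uniformly in $k$, $x$, and $y$. Indeed, the difference of two consecutive ones is
$$
Df^{-k-1}\circ(I_{k+1}\circ Df-Df\circ I_k)\circ Df^k ,
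$$
where the middle factor is $O(\la^{\theta k})$ and the outer ones are subexponential in $k$. Hence $|w^c_0|\le C\rho$.

Now \eqref{lin} with $j=0$ gives $|w_0|\le C\rho$ and $|w_k|\le C\hat\rho$ for $k\le n$. Thus $y'\in T_K(y)$ for a uniform $K$, and $W^s_\rho(y')\subset W^s_{loc}(x')\cap T_{K+1}(y)$.
\end{proof}

\subsection{Comparison of densities}
In the next proposition the constant in the first term does not depend on $\rho$. This is the point of Lemma \ref{tubes}(c).

\begin{proposition}\label{dens}
There are $m\in\N$ and $C_1>0$, depending only on $f$, with the following property. Let $\nu$ be regular, and let $Z_0,\dots,Z_m$ and $D$ be Borel sets such that $Z_{i+1}\cup D$ covers $Z_i$ for each $i<m$. Then for all $x$ and all small $\rho$,
$$
\nu(B(x,\rho)\cap Z_0)\le C\rho^d\,\nu(Z_m)+C\rho^{-C_1}\nu(D),
$$
where $C$ depends only on $f$ and $\nu$.
\end{proposition}

\begin{proof}
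We use tubes with $a=a_0$. Let $y\in W^s_{\delta_0/2}(x)$. Then $\omega(y)$ is comparable to $\omega(x)$, and the number $\Theta=\rho^{d_u}/\omega(x)$ satisfies $1\le\Theta\le\rho^{-C}$. A local leaf of $W^*$ meets a ball of radius $K\rho$ in volume $O(\rho^{d_*})$. We apply Lemma \ref{move} along $W^u$, $W^s$, and $W^u$, with the bounds from Lemma \ref{tubes}:
\begin{align*}
\nu(B(x,\rho)\cap Z_0)&\le C\Theta\,\big(\nu(T_{K_1}(x)\cap Z_1)+\nu(D)\big),\\
\nu(T_{K_1}(x)\cap Z_1)&\le C\,\big(\nu(T_{K_2}(y)\cap Z_2)+\nu(D)\big),\\
\nu(T_{K_2}(y)\cap Z_2)&\le C\Theta^{-1}\big(\nu(B(y,(K_2+1)\rho)\cap Z_3)+\nu(D)\big).
\end{align*}
Together these give
$$
\nu(B(x,\rho)\cap Z_0)\le C\nu(B(y,(K_2+1)\rho)\cap Z_3)+C\rho^{-C}\nu(D).
$$
By time reversal a similar estimate holds for $y\in W^u_{\delta_0/2}(x)$.

Let $m$ be three times the bound on the number of legs, and add trivial legs to shorter paths. Iterating along a path, we get for {\em all} $x,y\in X$
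$$
\nu(B(x,\rho)\cap Z_0)\le C\nu(B(y,K\rho)\cap Z_m)+C\rho^{-C_1}\nu(D)
$$
with a uniform $K$. It remains to integrate over $y$ with respect to $\mu$, since $\int\nu(B(y,K\rho)\cap Z_m)\,d\mu(y)\le C\rho^d\nu(Z_m)$.
\end{proof}

\subsection{Proof of Theorem \ref{LD}}
For every invariant measure $\nu$ the center exponents vanish, and by \eqref{jac} we have $\int\log J^u_1\,d\nu=-\int\log J^s_1\,d\nu$. So Pesin's formula reads $h_\nu(f)=\int\log J^u_1\,d\nu$, and it holds for $f$ if and only if it holds for $f^{-1}$. It holds for $\mu$ by Pesin's theorem. By Ruelle's inequality, it passes from a measure to its ergodic components.

Let $\nu$ be ergodic and satisfy the formula. By the theorem of Ledrappier and Young \cite[Theorem A]{LY}, applied to $f$ and $f^{-1}$, the conditional measures of $\nu$ along $W^u$ and $W^s$ are absolutely continuous. For invariant measures with this property the densities on plaques are bounded away from $0$ and $\infty$ \cite[Section 11.2]{BDV}. Thus $\nu$ is regular. Proposition \ref{dens} with $Z_i=X$ and $D=\emptyset$ gives $\nu(B(x,\rho))\le C\rho^d$ for all $x$ and small $\rho$. Hence $\nu\ll\mu$, and $\nu=\mu$ by ergodicity.

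The second statement follows by the method of \cite{Y}. Let $G_n$ be the compact set in the statement. Fix $\delta$ much smaller than $\delta_0$, and let $B_n(x)$ be the open Bowen ball of length $n$ and radius $\delta$. Choose points $x_1,x_2,\dots$ so that $x_i$ minimizes $J^u_n$ on $G_n\setminus\bigcup_{j<i}B_n(x_j)$, and let $S_i$ be the part of this set in $B_n(x_i)$. The points $x_i$ are $(n,\delta)$-separated, and the sets $S_i$ partition $G_n$.

As in Lemma \ref{tubes}(b), each local unstable leaf meets $S_i$ in volume at most $C/J^u_n(x_i)$. Lemma \ref{move} with $S'=Z=Z'=X$ then gives
$$
\mu(G_n)\le C\sum_i J^u_n(x_i)^{-1}.
$$
Suppose that $\frac1n\log\mu(G_n)\to0$ along a subsequence. Form the probability measures on $\{x_i\}$ with weights proportional to $J^u_n(x_i)^{-1}$, and average them over $n$ iterates. By the proof of the variational principle \cite[Section 20.2]{KH}, a limit $\nu$ of these averages satisfies $h_\nu(f)\ge\int\log J^u_1\,d\nu$. So $\nu$ satisfies Pesin's formula, and $\nu=\mu$. But $\int\psi\,d\nu\ge\alpha$, since all $x_i$ lie in $G_n$. This contradiction completes the proof. \qed

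\section{Subexponential growth over partially hyperbolic systems}\label{s6}

We assume (ii). For each $\vartheta>0$, the set of $x$ for which $\Phi_x^{\pm1}$ are $\vartheta$-H\"older is invariant. By ergodicity we can fix $\vartheta\in(0,1]$ and assume that this set contains $Y$. For $x\in Y$ let $e^{\varphi(x)}$ be the maximum of $1$ and the $\vartheta$-H\"older constants of $\Phi_x$ and $\Phi_x^{-1}$. Set $Z(R)=\{x\in Y:\varphi(x)>R\}$.

By Lemma \ref{hol} and Proposition \ref{Y} there is $C_0$ such that
$$
|\varphi(p)-\varphi(p')|\le C_0(1+\ell(p'))\quad\text{for }p,p'\in Y\text{ on a common local leaf.}
$$
Since $\mu$ is regular, $Y$ covers $X$. Therefore, for $R,\tau\ge0$,
\begin{equation}\label{cover}
Z(R)\cup\{\ell>\tau\}\quad\text{covers}\quad Z(R+C_0(1+\tau)).
\end{equation}

\begin{lemma}\label{tail}
There are $C,c>0$ such that $\mu\{\ell>\tau\}\le Ce^{-c\tau}$ for all $\tau\ge0$.
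\end{lemma}

\begin{proof}
By Proposition \ref{zero}(b), for some $N$ the continuous function $\psi(x)=\frac1N\log L(\A^N_x)$ has integral less than $\e_0/2$. Subadditivity, averaged over the $N$ ways of cutting an orbit into blocks of length $N$, gives
$$
\log L(\A^n_x)\le\sum_{k<n}\psi(f^kx)+C.
$$
By Theorem \ref{LD} and invariance of $\mu$, we get $\mu\{\log L(\A^n_x)>\e_0|n|\}\le Ce^{-c|n|}$ for all $n\in\Z$. If $\ell(x)>\tau$, then $x$ belongs to one of these sets with $|n|\ge c\tau$. We sum over such $n$.
\end{proof}

\begin{proposition}\label{every}
There is $C_2$ such that the sets
$$
\Omega_\rho=\{x\in Y:\ \max\{\varphi(x),\ell(x)\}>C_2\log(1/\rho)\}
$$
satisfy $\sup_{x\in X}\mu(B(x,\rho)\cap\Omega_\rho)=o(\rho^d)$ as $\rho\to0$.
\end{proposition}

\begin{proof}
By Lemma \ref{tail}, we can take $\tau$ to be a multiple of $\log(1/\rho)$ so large that $D=\{\ell>\tau\}$ satisfies $\rho^{-C_1}\mu(D)=o(\rho^d)$. Let $Z_i=Z(\tau+(m-i)C_0(1+\tau))$. By \eqref{cover} and Proposition \ref{dens},
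$$
\mu(B(x,\rho)\cap Z_0)\le C\rho^d\mu(Z(\tau))+o(\rho^d)=o(\rho^d).
$$
For large $C_2$ we have $\Omega_\rho\subset Z_0\cup D$.
\end{proof}

Let $V^{\rho}$ denote the $\rho$-neighborhood of a set $V$. Cover a Borel set $V$ by closed balls of radius $\rho$ centered at a maximal $\rho$-separated subset. Proposition \ref{every} then gives, uniformly in $V$,
\begin{equation}\label{anyset}
\mu(V\cap\Omega_\rho)\le o(1)\,\mu(V^\rho).
\end{equation}

\begin{proposition}\label{ph}
In case {\em (ii)} of Theorem \ref{main}, $\A$ has subexponential growth.
\end{proposition}

\begin{proof}
Suppose not, and take $z$ and $b$ from Lemmas \ref{meas} and \ref{pairs}. Fix $a\in(0,a_0]$, to be specified at the end. For large $n$ let
$$
\rho=e^{-an},\qquad \rho'=\hat\rho^{\,2}=\rho^{3/2},\qquad T=T_{K_1}(z),\qquad \omega=\omega(z).
$$
By \eqref{cover}, the set $\Omega=\Omega_{\rho'}$ covers $Z=Z(C_3an)$ for large $n$, where $C_3$ {\em does not depend on} $a$. We will find $x\in T\cap Y$ such that neither $x$ nor $f^nx$ lies in $Z$. By Lemmas \ref{move} and \ref{tubes}(a),
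\begin{equation}\label{size}
\mu(T)\ge c\,\omega\rho^{d-d_u}.
\end{equation}

\vskip.1cm
{\em The initial point.} Apply Lemma \ref{move} along $W^u$ to $T$ and $B(z,(K_1+1)\rho)$. By Lemma \ref{tubes}(b) and \eqref{anyset},
$$
\mu(T\cap Z)\le C\omega\rho^{-d_u}\mu\big(B(z,(K_1+1)\rho)\cap\Omega\big)=o(\omega\rho^{d-d_u}).
$$

\vskip.1cm
{\em The final point.} Let $V=f^n(T)$. As in Lemma \ref{tubes}(b), $f^{-n}$ maps the intersection of $V$ with a local stable leaf into a single local stable leaf, and also into $B(z,K_1\rho)$. So this intersection has volume at most $C\rho^{d_s}J^s_n(z)$.

By \eqref{lin}, and since $\kappa^2\rho'=o(\rho)$, the neighborhood $V^{2\rho'}$ lies in the image under $\exp_{f^nz}$ of the box
$$
\{v:\ |v^s|\le C\rho',\ \ |v^u|\le C\hat\rho,\ \ |Df^{-n}v^c|\le C\rho\}.
$$
Hence $\mu(V^{2\rho'})\le C(\rho')^{d_s}\hat\rho^{\,d_u}\rho^{d_c}J^c_n(z)$. Apply Lemma \ref{move} along $W^s$ to $V$ and $V^{\rho'}$. By \eqref{anyset} and \eqref{jac},
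\begin{align*}
\mu(V\cap Z)&\le C(\rho/\rho')^{d_s}J^s_n(z)\,\mu(V^{\rho'}\cap\Omega)\\
&\le o(1)\,\rho^{d_s+d_c}\hat\rho^{\,d_u}J^s_n(z)J^c_n(z)=o(\omega\rho^{d-d_u}).
\end{align*}

\vskip.1cm
{\em Conclusion.} Compare the two estimates with \eqref{size}. Since $\mu$ is invariant, for all large $n$ there is $x\in T\cap Y$ with
$$
\varphi(x)\le C_3an\quad\text{and}\quad\varphi(f^nx)\le C_3an .
$$
Take $\delta$ and $\sigma$ from Lemma \ref{pairs} with $a/2$ in place of $a$. For large $n$ and $k\le n$ we have $\dist(f^kx,f^kz)\le K_1e^{-3an/4}\le\delta e^{-ak/2}$. So $\A^n_x$ brings two points at distance at least $\sigma$ to within $e^{-bn}$. We map them back by $(\A^n_x)^{-1}=\Phi_x\circ(\B^n_x)^{-1}\circ\Phi_{f^nx}^{-1}$ and obtain
$$
\sigma\le e^{\varphi(x)}\Big(L(\B^n_x)\,e^{\varphi(f^nx)}e^{-\vartheta bn}\Big)^{\vartheta}\le\exp\big(2C_3an-\vartheta^2bn+o(n)\big).
$$
Here we used the subexponential growth of $\B$. The constants $C_3$, $\vartheta$, and $b$ do not depend on $a$. Choosing $a<\vartheta^2b/(2C_3)$, we get a contradiction for large $n$.
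\end{proof}

\section{Proofs of Theorem \ref{main} and Corollaries \ref{cobound} and \ref{linear}}\label{s7}

We use three results of Sadovskaya. The numbers refer to the arXiv version of \cite{S22}.

\begin{itemize}
\item[{\bf (S1)}] (Proposition 3.3.) Let $k\in\N$ and $k\le r<q<k+1$. Let $\A$ be a $\beta$-H\"older $\Diff^q(\M)$-valued cocycle with $|\A^n_x|_{C^q}\le K\eta^{n}$ for $n\in\N$, where $\eta^{2(r+1)}\la^{\beta(q-r)}<1$. Then $\A$ has holonomies in $\Diff^r(\M)$. For $y$ on a local leaf of $x$, they are within $C\dist(x,y)^{\beta(q-r)}$ of $\Id$ in the $C^r$ distance.
\item[{\bf (S2)}] (Theorem 1.6(a).) Let $f$ and $\mu$ be as in (iii). If $\A$ and $\B$ have holonomies in $\Homeo(\M)$ and $\B$ is precompact, then every measurable conjugacy agrees almost everywhere with a continuous one that intertwines the holonomies.
\item[{\bf (S3)}] (Proposition 1.10(e).) Let $f$ be an accessible $C^1$ partially hyperbolic diffeomorphism, and let $\A$ and $\B$ have holonomies in $\Diff^r(\M)$, $r\ge1$. If an intertwining conjugacy takes one value in $\Diff^r(\M)$, then it is a bounded map to $\Diff^r(\M)$.
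\end{itemize}

\subsection{Proof of Theorem \ref{main}}
Suppose that a cocycle has subexponential growth. By Lemma \ref{comp}, its $C^q$ norms are at most $K_\eta\eta^n$ for every $\eta>1$. By (S1), with $q$ slightly decreased if it is an integer, the cocycle has holonomies in $\Diff^r(\M)$ for all $1\le r<q$. This applies to $\B$ in all three cases, by Proposition \ref{zero}(a).

\vskip.1cm
{\bf (a), (b)} In case (iii), statement (b) now follows from (S2). Then $\A^n_x=\tilde\Phi_{f^nx}\circ\B^n_x\circ\tilde\Phi_x^{-1}$ shows that $\A$ is precompact, and Proposition \ref{zero}(a) gives (a).

In case (ii), statement (a) follows from Proposition \ref{ph}. Since $f$ is center bunched, (S2) gives (b).

In case (i), statement (a) follows from Proposition \ref{anosov}. Let $U$ be a small ball. Choose $x_0\in U\cap Y$ such that $y=[x_0,x]$ lies in $Y$ for almost every $x\in U$. By Proposition \ref{Y}, for almost every $x\in U$,
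$$
\Phi_x=H^{\A,u}_{y,x}\circ H^{\A,s}_{x_0,y}\circ\Phi_{x_0}\circ(H^{\B,s}_{x_0,y})^{-1}\circ(H^{\B,u}_{y,x})^{-1}.
$$
The right side is continuous in $x$. Since $\mu$ has full support, these local versions agree on overlaps and define a continuous conjugacy $\tilde\Phi$. The proof of Proposition \ref{Y}, with $S=X$, shows that $\tilde\Phi$ intertwines the holonomies everywhere.

\vskip.1cm
{\bf (c)} Boundedness in $\Diff^r(\M)$ follows from (a), (b), and (S3). In particular, the maps $\tilde\Phi_x$ are uniformly bi-Lipschitz. By \eqref{inter} and the estimate in (S1), $\tilde\Phi$ is H\"older along the local leaves in the distance $d_{C^0}$. For Anosov $f$, passing through $[x,y]$ shows that it is H\"older on $X$ in this distance. The interpolation inequality
$$
\|g-h\|_{C^p}\le C\|g-h\|_{C^0}^{1-p/r}\,\|g-h\|_{C^r}^{p/r}
$$
transfers continuity and H\"older continuity from $C^0$ to $C^p$ for each $p<r$. \qed

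\subsection{Proof of Corollary \ref{cobound}}
Fix $x_0\in X$, and let $g=\tilde\Phi_{x_0}$ and $\Psi_x=\tilde\Phi_x\circ g^{-1}$. Since $\B$ and its holonomies are trivial, $\Psi$ is again a continuous intertwining conjugacy. As $\Psi_{x_0}=\Id$, the proof of Theorem \ref{main}(c) applies to $\Psi$ for every $r<q$. \qed

\subsection{Proof of Corollary \ref{linear}}
Let $g\in GL(k,\R)$ act on the unit sphere $S^k\subset\R^k\times\R$ by $(v,t)\mapsto(gv,t)/|(gv,t)|$. This is a faithful smooth action. If a sequence leaves every compact subset of $GL(k,\R)$, then the ratio of the extreme singular values of $\mathrm{diag}(g,1)$ tends to infinity, so the induced maps have no convergent subsequence in $\Homeo(S^k)$. Thus $GL(k,\R)$ embeds in $\Homeo(S^k)$ as a closed subgroup. The induced cocycles and conjugacy satisfy case (ii) of Theorem \ref{main} with $q=2$. The continuous version of the conjugacy takes values in this closed subgroup, because $\mu$ has full support. \qed

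\end{document}
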